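\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Cl}{\operatorname{Cl}_2}
\newcommand{\Main}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[The optimal error for nonmodular products]{Nonmodular infinite products and\\ the optimal error in a theorem of Chern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
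Chern approximated the logarithm of $1/(q^a;q^M)_\infty$ on the Farey arcs of the circle $|q|=e^{-1/X}$, with an error whose real part is $O_M(X^{1/2}\log X)$. We determine the true size of this error. Its modulus is at most $\frac16\pi^{3/2}X^{1/2}+25\log X+56$ for all $a$ and $M$, and the leading constant is optimal. We also find the optimal constant for the real part for each pair $(a,M)$. After finitely many explicit terms are subtracted, the error becomes $O(\log X)$ on the whole circle. At a random point, the error divided by $\log X$ has a Cauchy limit law.

\smallskip
\noindent\textbf{2020MSC}. 11P55, 11P82, 60F05.
\end{abstract}

\maketitle

\section{Introduction}

We write $e(t):=e^{2\pi i t}$ and, for $|q|<1$,
\[
(A;q)_\infty:=\prod_{j\ge 0}(1-Aq^j),\qquad (A,B;q)_\infty:=(A;q)_\infty(B;q)_\infty .
\]

Seo and Yee \cite{SY} reduced a conjecture on the index of seaweed algebras to the nonnegativity of the coefficients of
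\[
G(q):=\frac{1}{(q,-q^3;q^4)_\infty}.
\]
Chern \cite{Che} showed that the coefficient of $q^n$ is positive for $n\ge 2.4\times 10^{14}$, and Craig \cite{Cra} then proved the conjecture by another method. Chern's main theorem, which corrects and extends work of Grosswald \cite{Gro} on prime moduli, concerns the function
\[
\Phi_{a,M}(q):=\log\frac{1}{(q^a;q^M)_\infty}=\sum_{\ell\ge1}\frac{q^{a\ell}}{\ell(1-q^{M\ell})}\qquad(1\le a\le M).
\]
It stands in for the modular transformation law, which these products generally lack, on all arcs of a Farey dissection.

To state it, we need the dilogarithm $\Li(z):=\sum_{n\ge1}z^n/n^2$ and Clausen's function $\Cl(t):=\Im\Li(e^{it})$. Let $X\ge16$ and $N:=\lfloor\sqrt{2\pi X}\rfloor$. We call a triple $(h,k,Y)$ \emph{admissible} if
\[
1\le h\le k\le N,\qquad (h,k)=1,\qquad |Y|\le \frac1{kN}.
\]
For such a triple we put $\tau:=X^{-1}+2\pi iY$ and $q:=e^{-\tau+2\pi ih/k}$, and we define
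\begin{equation}\label{eq:E}
\Main_{a,M}:=\frac{(k,M)^2}{k^2M\tau}\Li\!\left(e\Big(\frac{ha}{(k,M)}\Big)\right),\qquad
E_{a,M}:=\Phi_{a,M}(q)-\Main_{a,M}.
\end{equation}
By Dirichlet's approximation theorem, every $q$ with $|q|=e^{-1/X}$ arises in this way.

\begin{theorem*}[{Chern \cite[Theorem 1.1]{Che}}]
For all admissible triples,
\[
|\Re(E_{a,M})|\ll_M X^{\frac12}\log X .
\]
\end{theorem*}

In \cite{Che} the main term is written with Hurwitz zeta functions. The two forms agree because $\Li(1)=\pi^2/6$ and, for $0<u<1$,
\[
\Li(e(-u))=\pi^2\big(u^2-u+\tfrac16\big)-2\pi i\big(\zeta'(-1,u)-\zeta'(-1,1-u)\big).
\]

Much is known about $q$-Pochhammer symbols near a \emph{fixed} root of unity, and about their behavior under a given modular substitution. See Garoufalidis and Zagier \cite{GZ}, Kopp \cite{Kop}, Arabi Ardehali and Rosengren \cite{AR}, and Aljanabi and Mondal \cite{AM}. Our concern is with all arcs at once, so that $k$ may be as large as $N$. We first find the largest possible size of the error. Implied constants are absolute unless stated otherwise.

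\begin{theorem}\label{th:sharp}
Let $X\ge16$.
\begin{enumerate}
\item[\textup{(i)}] For all $1\le a\le M$ and all admissible triples,
\begin{equation}\label{eq:explicit}
|E_{a,M}|\le \frac{\pi^{3/2}}{6}X^{\frac12}+25\log X+56 .
\end{equation}
The supremum of $|E_{a,M}|$ over $a,M,h,k,Y$ is $\frac16\pi^{3/2}X^{\frac12}+O(\log X)$.
\item[\textup{(ii)}] For each $a$ and $M$, the maximum over admissible triples satisfies
\begin{equation}\label{eq:fixed}
\max_{h,k,Y}|\Re(E_{a,M})|=\frac{c_{a,M}}{\sqrt{2\pi}}X^{\frac12}+O(M\log X),
\end{equation}
where
\[
c_{a,M}:=\max_{(u,M)=1}\left|\Cl\Big(\frac{2\pi ua}{M}\Big)\right| .
\]
This constant vanishes only in the modular cases $a=M$ and $a=M/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $\log X$ can be removed within Chern's own argument, by using $\sum_{0<\rho<k}|\log(2\sin\frac{\pi\rho}{k})|\ll k$. This bounds only the real part, and leaves a coefficient of order $M^{3/2}$ in front of $X^{1/2}$. Theorem \ref{th:sharp} removes the dependence on $M$, covers the imaginary part, and gives matching lower bounds.
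\end{remark}

So a smaller error requires more main terms. We supply these for a general $q$-Pochhammer symbol. For $0<\alpha\le1$, $\beta\in\R$ and $w=x+iy$ with $y>0$, let
\[
f_{\alpha,\beta}(w):=\log\frac{1}{(e(\alpha w+\beta);e(w))_\infty}
=\sum_{m\ge0}\sum_{\ell\ge1}\frac{e\big(\ell(m+\alpha)w+\ell\beta\big)}{\ell}.
\]
A fraction $p/s$ is always in lowest terms, with $s\ge1$. Put
\[
T_{p/s}(w):=\frac{i}{2\pi}\,\frac{\Li(e(\alpha p+\beta s))}{s(sw-p)},\qquad
\cA(w):=\left\{\frac ps\,:\,\Big|w-\frac ps\Big|<\frac1{2s^2}\right\},
\]
and $\log^+t:=\max\{\log t,0\}$. The set $\cA(w)$ is finite, and by Legendre's criterion it consists of continued fraction convergents of $x$.

\begin{theorem}\label{th:global}
For all $0<\alpha\le 1$, $\beta\in\R$ and $w=x+iy$ with $y>0$,
\begin{equation}\label{eq:global}
\Bigg|f_{\alpha,\beta}(w)-\sum_{p/s\in\cA(w)}T_{p/s}(w)\Bigg|\le 23\log^+\frac1{\alpha y}+7 .
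\end{equation}
\end{theorem}

\begin{remark}
If $q=e(w/M)$, then $\Phi_{a,M}(q)=f_{a/M,0}(w)$, and $T_{p/s}(w)$ is the main term \eqref{eq:E} belonging to the root of unity $e(p/(sM))$. Thus $O(\log X)$ such terms approximate $\Phi_{a,M}$ to within $23\log(2\pi X)+7$ at every point of the circle $|q|=e^{-1/X}$, for every $M$. The order of the bound \eqref{eq:global} is optimal. Indeed, $\cA(iy)=\{0\}$ for small $y$, while a classical expansion (see \cite{AR}) gives $f_{\alpha,0}(iy)-T_{0/1}(iy)=(\alpha-\frac12)\log y+O_\alpha(1)$.
\end{remark}

Errors of size $X^{1/2}$ are rare. To describe the typical size, define for $1\le r\le M$
\[
\omega_r:=\frac1M\prod_{\varpi\mid M}\Big(1-\frac1{\varpi^2}\Big)^{-1}\prod_{\varpi\mid(r,M)}\Big(1-\frac1\varpi\Big),
\]
where $\varpi$ runs over primes. Let $Z,Z_1,Z_2,\ldots$ be independent standard Cauchy variables, so that $Z$ has characteristic function $e^{-|t|}$.

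\begin{theorem}\label{th:Cauchy}
Fix $M$, and let $q$ be uniformly distributed on the circle $|q|=e^{-1/X}$. As $X\to\infty$,
\begin{equation}\label{eq:Cauchy}
\frac{\Phi_{a,M}(q)}{\log X}\longrightarrow-\frac{\one_{a=M}}{4}+\frac{3i}{2\pi^2}\sum_{r=1}^M\omega_r\Li\!\Big(e\Big(\frac{ar}M\Big)\Big)Z_r
\end{equation}
in distribution, jointly for $a=1,\ldots,M$. The same holds with $E_{a,M}$ in place of $\Phi_{a,M}(q)$, for any measurable choice of an admissible triple representing $q$. In particular,
\[
\frac{\Re(E_{a,M})}{\log X}\longrightarrow\Bigg(\frac{3}{2\pi^2}\sum_{r=1}^M\omega_r\left|\Cl\Big(\frac{2\pi ar}{M}\Big)\right|\Bigg)Z .
\]
\end{theorem}

For the product of Seo and Yee, the scale involves Catalan's constant $\Cl(\frac\pi2)$.

\begin{corollary}\label{cor:G}
With $q$ as in Theorem \ref{th:Cauchy}, the quotient $\log|G(q)|/\log X$ converges in distribution to $\pi^{-2}\Cl(\frac\pi2)Z$.
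\end{corollary}

\begin{remark}
For $M=1$, the imaginary part of $\Phi_{1,1}$ is governed by Dedekind sums. In that case Theorem \ref{th:global} corresponds to their evaluation by continued fractions \cite{Hic}, and Theorem \ref{th:Cauchy} corresponds to the Cauchy laws of Vardi \cite{Var} and of Guivarc'h and Le Jan \cite{GL}. The closest nonmodular results known to us concern points \emph{on} the unit circle. Bettin and Drappeau \cite{BD1} proved reciprocity formulas for finite $q$-Pochhammer symbols and used them along continued fractions to study Kashaev invariants. They also obtained limit laws for quantum modular forms \cite{BD2}. Borda, Fr\"uhwirth and Hauke \cite{BFH} found stable laws for cotangent sums. Our proofs do not depend on these results.
\end{remark}

The plan of the paper is the following. Section \ref{sec:prep} collects some bounds for fractions and expresses $f_{\alpha,\beta}'$ as a sum over half of a lattice. In Section \ref{sec:lattice} we show that only the shortest vector matters in this sum, and we integrate to obtain Theorem \ref{th:global}. Theorem \ref{th:sharp} is deduced in Section \ref{sec:sharp}. Section \ref{sec:dist} contains the proofs of Theorem \ref{th:Cauchy} and Corollary \ref{cor:G}.

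\section{Preparations}\label{sec:prep}

For $w=x+iy$ with $y>0$, the lattice $\Lambda:=\Z w+\Z$ has covolume $y$. We set
\[
\Delta(p/s):=\frac1{s|sw-p|},\qquad\text{so that}\qquad |T_{p/s}(w)|\le\frac{\pi}{12}\Delta(p/s).
\]
In particular,
\begin{equation}\label{eq:small-T}
|T_{p/s}(w)|\le\frac\pi6\qquad\text{if }p/s\notin\cA(w).
\end{equation}
We shall often use the inequality $\sum_{j>u}j^{-2}\le 2/u$, valid for all $u>0$.

\subsection{Bounds for fractions}

\begin{lemma}\label{le:count}
Let $x\in\R$ and $S\ge1$. The fractions with $|x-p/s|<1/(2s^2)$ have distinct denominators, and at most $4+6\log S$ of them have $s\le S$.
\end{lemma}

\begin{proof}
Two fractions with the same denominator $s$ are at least $1/s$ apart, which gives the first claim. Those with $2^j\le s<2^{j+1}$ lie in an interval of length $4^{-j}$ and are more than $4^{-j-1}$ apart. So there are at most four for each $j$ with $2^j\le S$.
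\end{proof}

\begin{lemma}\label{le:sum}
Let $\cB$ be a nonempty subset of $\cA(w)$, and let $p/s$ be its member with the largest denominator. Then $s<(2y)^{-1/2}$ and
\[
\sum_{p'/s'\in\cB}\Delta(p'/s')\le\Delta(p/s)+s+2\,\#\cB .
\]
\end{lemma}

\begin{proof}
The first claim follows from $y\le|w-p/s|$. List $\cB$ as $p_1/s_1,\ldots,p_J/s_J$ with $s_1<\cdots<s_J=s$, and put $r_j:=s_{j+1}/s_j>1$. For $j<J$,
\[
\Big|x-\frac{p_j}{s_j}\Big|\ge\frac1{s_js_{j+1}}-\frac1{2s_{j+1}^2}=\frac{2r_j-1}{2r_j^2s_j^2}.
\]
Hence $\Delta(p_j/s_j)\le 2r_j^2/(2r_j-1)\le (r_j-1)+2$. It remains to note that $\sum_{j<J}(r_j-1)\le\prod_{j<J}r_j-1<s$.
\end{proof}

\begin{lemma}\label{le:primitive}
For $S>0$,
\[
\sum_{\substack{p/s:\ s\le S\\ |sw-p|^2\ge y}}\frac{y}{|sw-p|^2}\ll\log(2+S\sqrt y).
\]
\end{lemma}

\begin{proof}
Fix $j\ge0$ and consider the terms with $2^j\le|sw-p|/\sqrt y<2^{j+1}$. The vectors $sw-p$ have distinct arguments in $(0,\pi)$. Together with the origin, they lie in a rectangle of area $O(y\,2^j\min\{2^j,S\sqrt y\})$. When they are ordered by argument, consecutive vectors form with the origin nonoverlapping lattice triangles, each of area at least $y/2$. So there are $O(1+2^j\min\{2^j,S\sqrt y\})$ such terms. Each is at most $4^{-j}$, and we sum over $j$.
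\end{proof}

\subsection{Applying the Poisson summation formula}

For $\Im(z)>0$ we have
\begin{equation}\label{eq:Laplace}
\int_0^\infty\nu\, e(\nu z)\,d\nu=\frac1{(2\pi iz)^2}.
\end{equation}
Poisson summation therefore gives Lipschitz's formula
\[
\sum_{m\ge0}(m+\alpha)e\big((m+\alpha)z\big)=\frac1{(2\pi i)^2}\sum_{n\in\Z}\frac{e(\alpha n)}{(z-n)^2}.
\]
Let $\chi$ be the character of $\Lambda$ defined by $\chi(\ell w-n):=e(\alpha n+\beta\ell)$. Differentiating the series for $f_{\alpha,\beta}$ and taking $z=\ell w$, we obtain
\begin{equation}\label{eq:derivative}
f'_{\alpha,\beta}(w)=\frac1{2\pi i}\lim_{U\to\infty}\sum_{\substack{v\in\Lambda\\0<\Im(v)\le U}}\frac{\chi(v)}{v^2}.
\end{equation}
For each $U$ the sum converges absolutely. Fourier inversion in \eqref{eq:Laplace} also shows that, for real $\nu$ and $\sigma>0$,
\begin{equation}\label{eq:row}
\left|\int_\R\frac{e(\nu t)}{(t+i\sigma)^2}\,dt\right|\le4\pi^2|\nu|e^{-2\pi|\nu|\sigma}.
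\end{equation}

\section{Lattice sums}\label{sec:lattice}

\subsection{The shortest vector}

We compare the sum in \eqref{eq:derivative} with an integral, cell by cell. This is a standard device for discrete singular integrals, going back to Calder\'on and Zygmund \cite{CZ}. The point here is that the bound does not depend on the shape of the lattice or on the character.

\begin{lemma}\label{le:lattice}
Let $v_0$ be a shortest nonzero vector of $\Lambda$, with its sign chosen so that $\Im(v_0)\ge0$. Then
\[
\left|2\pi if'_{\alpha,\beta}(w)-\one_{\Im(v_0)>0}\frac{\Li(\chi(v_0))}{v_0^2}\right|\le\frac{107}{y}.
\]
\end{lemma}

\begin{proof}
Let $v_1$ be a shortest vector of $\Lambda\setminus\Z v_0$, and put $D:=|v_1|$. Then $v_0,v_1$ is a basis of $\Lambda$, and $|v_0|D\ge y$. The cell
\[
P:=\{t_0v_0+t_1v_1:\ -\tfrac12\le t_0,t_1<\tfrac12\}
\]
has area $y$ and lies in the disc $|\xi|\le D$. Its translates by $\Lambda$ tile the plane. Below, $dA$ denotes area measure. We split the sum in \eqref{eq:derivative} into three parts.

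\smallskip
\textit{Part 1: $v\in\Z v_0$ and $0<\Im(v)\le2D$.} This part is empty if $\Im(v_0)=0$. Otherwise it is a partial sum of
\[
\frac{\Li(\chi(v_0))}{v_0^2}=\sum_{g\ge1}\frac{\chi(gv_0)}{(gv_0)^2}
\]
that includes all $g\le2D/|v_0|$. The omitted terms contribute at most $1/(D|v_0|)\le1/y$.

\smallskip
\textit{Part 2: $v\notin\Z v_0$ and $0<\Im(v)\le2D$.} Here $|v|\ge D$, so $D^2+|\xi|^2\le5|v|^2$ for $\xi\in v+P$. These terms therefore contribute at most
\[
\frac5y\int_{-D\le\Im(\xi)\le3D}\frac{dA(\xi)}{D^2+|\xi|^2}\le\frac{20\pi}{y}.
\]

\smallskip
\textit{Part 3: $2D<\Im(v)\le U$, where $U>4D$.} Choose an $\R$-linear form $\lambda$ on $\mathbb C$ such that $\chi(v)=e(\lambda(v))$ on $\Lambda$ and $|\lambda(v_0)|,|\lambda(v_1)|\le\frac12$. Then
\[
\int_{v+P}e(\lambda(\xi))\,dA(\xi)=\varrho y\chi(v),\qquad
\varrho:=\prod_{j=0}^1\int_{-1/2}^{1/2}e(t\lambda(v_j))\,dt\ge\frac4{\pi^2}.
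\]
For $\xi\in v+P$ we have $|\xi-v|\le D$ and $|\xi|\le\frac32|v|$. Hence $|\xi^{-2}-v^{-2}|\le\frac{15}4D|\xi|^{-3}$. Let $\Omega$ be the union of the cells $v+P$ in this part. Since $\Im(\xi)>D$ on $\Omega$,
\[
\Bigg|\varrho y\sum_{2D<\Im(v)\le U}\frac{\chi(v)}{v^2}-\int_\Omega\frac{e(\lambda(\xi))}{\xi^2}\,dA(\xi)\Bigg|
\le\frac{15D}4\int_{\Im(\xi)>D}\frac{dA(\xi)}{|\xi|^3}=\frac{15}2 .
\]
The set $\Omega$ contains the strip $3D<\Im(\xi)\le U-D$. On this strip we integrate first along horizontal lines and apply \eqref{eq:row}. The result is at most $2\pi$ in modulus, whatever $\lambda$ is. The rest of $\Omega$ lies in the strips $|\Im(\xi)-2D|\le D$ and $|\Im(\xi)-U|\le D$. As $\int_\R|t+i\sigma|^{-2}dt=\pi/\sigma$, it contributes at most $\pi\log3+o(1)$ as $U\to\infty$. In the limit, Part 3 is therefore at most
\[
\frac{\pi^2}{4y}\Big(\frac{15}2+2\pi+\pi\log3\Big)<\frac{43}{y}.
\]
The lemma follows because $1+20\pi+43<107$.
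\end{proof}

\subsection{Bounding the derivative}

The Ford disc at $p/s$ is
\[
\cD_{p/s}:=\{w:\ |sw-p|^2<\Im(w)\}.
\]

\begin{theorem}\label{th:derivative}
The discs $\cD_{p/s}$ are pairwise disjoint, and
\[
\Bigg|f'_{\alpha,\beta}(w)-\sum_{p/s}\one_{w\in\cD_{p/s}}T'_{p/s}(w)\Bigg|\le\frac{18}{y}.
\]
\end{theorem}

\begin{proof}
Nonparallel vectors $v,v'\in\Lambda$ satisfy $|v||v'|\ge y$. So if $w\in\cD_{p/s}$, then $w$ lies in no other disc and $v_0=sw-p$. The claim then follows from Lemma \ref{le:lattice}, since $2\pi iT'_{p/s}(w)=\Li(\chi(v_0))/v_0^2$. If $w$ lies in no disc, then either $\Im(v_0)=0$ or $|v_0|^2\ge y$. In this case Lemma \ref{le:lattice} gives $|f'_{\alpha,\beta}(w)|\le(107+\pi^2/6)/(2\pi y)<18/y$.
\end{proof}

\subsection{Proof of Theorem \ref{th:global}}

Write $f=f_{\alpha,\beta}$. For $t\ge1$,
\begin{equation}\label{eq:high}
|f(x+it)|\le\sum_{m\ge0}\log\Big(1+\frac1{e^{2\pi(m+\alpha)t}-1}\Big)\le\log^+\frac1{\alpha t}+0.2 .
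\end{equation}
Here the term $m=0$ is at most $\log(1+1/(2\pi\alpha t))$, and the others sum to less than $0.01$. This proves the theorem for $y\ge1$, when $\cA(w)$ is empty.

Let $y<1$. We integrate along the segment from $x+i$ to $w$. Given $p/s$, put $\delta:=x-p/s$. The point $x+it$ lies in $\cD_{p/s}$ exactly when $s^2(\delta^2+t^2)<t$. This inequality is solvable exactly when $|\delta|<1/(2s^2)$. Its solutions then form an interval $(t_-,t_+)$ with
\[
\frac1{2s^2}<t_+\le\frac1{s^2},\qquad t_-=\frac{\delta^2}{t_+}\le2s^2\delta^2 .
\]
Let $\cA^*$ be the set of fractions with $|\delta|<1/(2s^2)$ and $t_+>y$. It contains $\cA(w)$. Its members have $s<y^{-1/2}$, so $\#\cA^*\le4+3\log(1/y)$ by Lemma \ref{le:count}. Theorem \ref{th:derivative} yields
\[
\Bigg|f(w)-f(x+i)-\sum_{p/s\in\cA^*}\Big(T_{p/s}\big(x+i\max\{y,t_-\}\big)-T_{p/s}(x+it_+)\Big)\Bigg|\le18\log\frac1y .
\]

We make three changes to this sum, each costing at most $\pi/6$ per fraction. First, we drop $T_{p/s}(x+it_+)$, using $t_+>1/(2s^2)$. Second, if $y<t_-$, we replace $T_{p/s}(x+it_-)$ by $T_{p/s}(w)$. Here $\delta\ne0$, and $|T'_{p/s}|\le\pi/(12s^2\delta^2)$ along a segment of length at most $2s^2\delta^2$. Third, we drop the fractions outside $\cA(w)$, using \eqref{eq:small-T}. Together with \eqref{eq:high}, this bounds the left-hand side of \eqref{eq:global} by
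\[
\log\frac1\alpha+0.2+18\log\frac1y+\frac\pi2\Big(4+3\log\frac1y\Big)\le23\log\frac1{\alpha y}+7 .
\]
The proof is complete.

\section{Sharp bounds on the Farey arcs}\label{sec:sharp}

\subsection{Isolating the error}

Put $R:=\sqrt{2\pi X}$. Then $R>10$ and $R-1<N\le R$, so $R^2/N\le R+2$. Given an admissible triple, we take $\alpha=a/M$, $\beta=0$ and
\[
w=M\Big(\frac hk+\frac{i\tau}{2\pi}\Big),\qquad\text{that is,}\qquad x=M\Big(\frac hk-Y\Big),\quad y=\frac M{R^2}.
\]
Then $\Phi_{a,M}(q)=f_{\alpha,0}(w)$ and $1/(\alpha y)\le2\pi X$. In lowest terms, $Mh/k$ has numerator $Mh/(k,M)$ and denominator $k/(k,M)$. It follows that $T_{Mh/k}(w)=\Main_{a,M}$. Let
\[
\cB:=\cA(w)\setminus\{Mh/k\}.
\]
By Theorem \ref{th:global}, and by \eqref{eq:small-T} in case $Mh/k\notin\cA(w)$,
\begin{equation}\label{eq:E-sum}
\Bigg|E_{a,M}-\sum_{p/s\in\cB}T_{p/s}(w)\Bigg|\le23\log(2\pi X)+7+\frac\pi6 .
\end{equation}
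Lemmas \ref{le:count} and \ref{le:sum} give
\begin{equation}\label{eq:B}
s<\frac R{\sqrt{2M}}\quad\text{for }p/s\in\cB,\qquad \#\cB\le4+3\log(2\pi X).
\end{equation}

\begin{lemma}\label{le:repel}
For $p/s\in\cB$,
\[
\frac1{|sw-p|}\le(R+2)\min\Big\{\sqrt2,\ 1+\frac{2sM}{N}\Big\}.
\]
\end{lemma}

\begin{proof}
Put $\eta:=sM/N$. We have $|sMh/k-p|\ge1/k$ and $|sMY|\le\eta/k$, so $|sx-p|\ge\max\{1-\eta,0\}/k$. Also $1/k\ge N/R^2$ and $sy=\eta N/R^2$. Therefore
\[
|sw-p|\ge\frac N{R^2}\big|\max\{1-\eta,0\}+i\eta\big|\ge\frac1{R+2}\max\Big\{\frac1{\sqrt2},\,1-\eta\Big\}.
\]
The last maximum is at least $1/(1+2\eta)$, as one sees by treating $\eta\le\frac12$ and $\eta>\frac12$ separately.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}(i)}

Suppose that $\cB$ is nonempty, with largest denominator $s$. Lemmas \ref{le:sum} and \ref{le:repel} give
\[
\sum_{p'/s'\in\cB}\Delta(p'/s')\le\frac{\sqrt2(R+2)}{s}+s+2\,\#\cB\le\sqrt2(R+2)+1+2\,\#\cB .
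\]
The second inequality holds by convexity in $s$ on $[1,R]$. The final bound is trivially true if $\cB$ is empty. By \eqref{eq:E-sum} and \eqref{eq:B},
\[
|E_{a,M}|\le\frac\pi{12}\big(\sqrt2R+2\sqrt2+9\big)+\Big(23+\frac\pi2\Big)\log(2\pi X)+7+\frac\pi6 .
\]
Since $\frac\pi{12}\sqrt2R=\frac16\pi^{3/2}X^{1/2}$, this implies \eqref{eq:explicit}.

For the lower bound we may assume that $X$ is large. Choose
\[
a=M=\Big\lfloor\frac N2\Big\rfloor,\qquad h=2,\qquad k=2M-1,\qquad Y=\frac1{kN}.
\]
This triple is admissible, $Mh/k=1+1/k$, and
\[
w-1=\frac1k\Big(1-\frac MN\Big)+\frac{iM}{R^2}=\frac{1+i}{2R}+O(R^{-2}).
\]
Hence $1\in\cB$. Any other member $p/s$ of $\cB$ would have $s\ll R^{1/2}$ by \eqref{eq:B}. Then $|x-p/s|\ge1/s-O(1/R)\ge1/(2s)$, which is impossible. So $\cB=\{1\}$, and \eqref{eq:E-sum} gives
\[
|E_{M,M}|=\frac{\pi}{12|w-1|}+O(\log X)=\frac\pi{12}\sqrt2R+O(\log X).
\]

\subsection{Proof of Theorem \ref{th:sharp}(ii)}

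We have $\Cl'(t)=-\log(2\sin\frac t2)$ on $(0,\pi]$. So $\Cl$ is concave on $[0,\pi]$, where it vanishes at the endpoints and is largest at $\pi/3$. As $\Cl$ is odd and $2\pi$-periodic, $V:=\Cl(\pi/3)$ is the maximum of $|\Cl|$.

\begin{lemma}\label{le:Clausen}
If $M\nmid2a$, then $c_{a,M}\ge V/2$.
\end{lemma}

\begin{proof}
Put $M':=M/(a,M)\ge3$. Modulo $1$, the numbers $ua/M$ with $(u,M)=1$ run over all reduced fractions with denominator $M'$. By concavity, $\Cl\ge V/2$ on $[\pi/6,2\pi/3]$. So it suffices to find an integer coprime to $M'$ in $[M'/12,M'/3]$.

If $M'\le12$, take $1$. If $M'>12$ and $3\nmid M'$, take the largest power of $3$ not exceeding $M'/3$. If $M'>12$ and $3\mid M'$, take one of $M'/3-1$ and $M'/3-3$ that is not divisible by $3$.
\end{proof}

If $N<10M$, then $X^{1/2}\ll M$ and \eqref{eq:fixed} follows from part (i). So let $N\ge10M$. For $p/s\in\cB$, Lemma \ref{le:repel} gives
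\[
\Delta(p/s)\le\frac Rs+O(M),\qquad\left|\Im\frac1{s(sw-p)}\right|=\frac y{|sw-p|^2}\ll M .
\]
Taking real parts in \eqref{eq:E-sum}, we obtain
\begin{equation}\label{eq:ReE}
\Re(E_{a,M})=-\frac1{2\pi}\sum_{p/s\in\cB}\Cl\Big(\frac{2\pi ap}{M}\Big)\Re\frac1{s(sw-p)}+O(M\log X).
\end{equation}
If $M\mid2a$, then the sum and $c_{a,M}$ both vanish, and we are done. Suppose that $M\nmid2a$, so that $M\ge3$.

For the upper bound we may assume that $\cB$ is nonempty. Let $p/s$ be its member with the largest denominator. If $s=1$, then $\cB=\{p\}$ by Lemma \ref{le:count}.

\smallskip
\textit{Case 1: $s\ge2$.} By \eqref{eq:B} we have $s\le R/2$, so $R/s+s\le R/2+2$. By Lemma \ref{le:sum}, the sum in \eqref{eq:ReE} has modulus at most $VR/2+O(M+\log X)$.

\smallskip
\textit{Case 2: $s=1$ and $(p,M)\ge2$.} The nonzero integer $Mh-pk$ is a multiple of $(p,M)$. Hence $|x-p|\ge(2-M/N)/k$, and the sum has modulus at most $VR/2+O(M)$.

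\smallskip
\textit{Case 3: $s=1$ and $(p,M)=1$.} The sum has modulus at most $c_{a,M}R+O(M)$.

\smallskip
Since $R/(2\pi)=\sqrt{X/(2\pi)}$, Lemma \ref{le:Clausen} now gives the upper bound in \eqref{eq:fixed}.

For the lower bound, let $u$ attain the maximum defining $c_{a,M}$, with $1\le u<M$. Choose $k$ with $N-M<k\le N$ and $uk\equiv-1\pmod M$. Put $h:=(uk+1)/M$ and $Y:=0$. This triple is admissible, and
\[
w-u=\frac1k+\frac{iM}{R^2},\qquad\Re\frac1{w-u}=R+O(M).
\]
Hence $u\in\cB$. Any other member $p/s$ of $\cB$ would have $s<R/\sqrt6<k/2$. Then $|x-p/s|\ge1/s-1/k\ge1/(2s)$, which is impossible. So $\cB=\{u\}$, and \eqref{eq:ReE} completes the proof.

\section{Distribution on the circle}\label{sec:dist}

The link between Cauchy laws and holomorphic functions with values in a half-plane goes back to Boole; see Aizenman and Warzel \cite{AW}. We reduce the problem to two such functions, and then use the Littlewood--Paley identity to show that their exponentials are almost uncorrelated.

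In this section $X$ is large, and
\[
L:=\log X,\qquad y:=\frac M{2\pi X},\qquad K:=y^{-\frac12}.
\]
The variable is now $w=x+it$, with $q=e(w/M)$. Thus the circle $|q|=e^{-1/X}$ corresponds to $t=y$. For a function $F$ of period $M$ we write
\[
\langle F\rangle_t:=\frac1M\int_0^MF(x+it)\,dx .
\]
Fix complex numbers $\xi_1,\ldots,\xi_M$. Implied constants may depend on these and on $M$. Put
\[
F:=\frac1L\sum_{a=1}^M\xi_a\Phi_{a,M}(q),\qquad\psi(n):=\sum_{a=1}^M\xi_ae\Big(\frac{an}M\Big),\qquad\Psi(r):=\sum_{g\ge1}\frac{\psi(gr)}{g^2}.
\]
Note that $\Psi(r)=\sum_a\xi_a\Li(e(ar/M))$. By L\'evy's continuity theorem, \eqref{eq:Cauchy} follows once we show that
\begin{equation}\label{eq:goal}
\big\langle e^{i\Re(F)}\big\rangle_y\longrightarrow\exp\Bigg({-\frac i4}\Re(\xi_M)-\frac3{2\pi^2}\sum_{r=1}^M\omega_r|\Im\Psi(r)|\Bigg).
\end{equation}

\subsection{Partial fractions}

Let $F_K$ be obtained from $F$ by keeping only the terms with $\ell\le K$ in the series defining each $\Phi_{a,M}$. By Parseval's identity,
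\begin{align}\label{eq:tail}
\big\langle|F-F_K|^2\big\rangle_y
&\ll\frac1{L^2}\sum_{n\ge1}e^{-2n/X}\Bigg(\sum_{\ell\mid n,\ \ell>K}\frac1\ell\Bigg)^2
\ll\frac X{L^2}\sum_{\ell,\ell'>K}\frac{(\ell,\ell')}{(\ell\ell')^2}\notag\\
&\ll\frac X{L^2}\sum_{d\ge1}\frac1{d^3}\min\Big\{1,\frac{d^2}{K^2}\Big\}\ll\frac{X\log K}{L^2K^2}\ll\frac1L .
\end{align}
Define
\[
\kappa(w):=\frac i2\cot\frac{\pi w}{M}=\frac12+\sum_{n\ge1}e\Big(\frac{nw}M\Big).
\]
The partial fraction expansion of the cotangent gives
\begin{equation}\label{eq:kappa}
t|\kappa'(w)|\le\Re\kappa(w)=\frac M{2\pi}\sum_{n\in\Z}\frac t{|w-nM|^2}.
\end{equation}
Comparing coefficients of $q^n$ shows that
\[
\frac{q^{a\ell}}{1-q^{M\ell}}=-\frac{\one_{a=M}}2+\frac1{M\ell}\sum_{0\le j<M\ell}e\Big(\frac{aj}M\Big)\kappa\Big(w-\frac j\ell\Big).
\]
Let $\cF$ be the set of fractions $p/s\in[0,M)$ with $s\le K$. Reducing $j/\ell$ to lowest terms, we get
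\begin{equation}\label{eq:FK}
F_K=-\frac{\xi_M}{2L}\sum_{\ell\le K}\frac1\ell+\sum_{p/s\in\cF}c(p,s)\,\kappa\Big(w-\frac ps\Big),
\end{equation}
where
\[
c(p,s):=\frac1{LMs^2}\sum_{g\le K/s}\frac{\psi(gp)}{g^2}\ll\frac1{Ls^2}.
\]
We use this formula to define $c(p,s)$ for all integers $p$; it has period $M$ in $p$. The first term of \eqref{eq:FK} equals $-\xi_M/4+O(1/L)$.

\subsection{Two auxiliary functions}

Put $\gamma_\pm(p,s):=\max\{\pm\Im c(p,s),0\}$ and
\[
H_\pm(w):=\sum_{p/s\in\cF}\gamma_\pm(p,s)\,\kappa\Big(w-\frac ps\Big),\qquad I_\pm:=e^{-H_\pm}.
\]
By \eqref{eq:kappa}, $\Re(H_\pm)\ge0$ and so $|I_\pm|\le1$. For $0<t\le1$, define also
\[
W(w):=\frac1L\sum_{p/s:\ s\le t^{-1/2}}\frac t{|sw-p|^2}.
\]
The function $u\mapsto\min\{1,u\}$ is subadditive on $[0,\infty)$, and $[0,M)$ contains at most $Ms$ fractions with denominator $s$. Hence
\begin{equation}\label{eq:W}
\big\langle\min\{1,W\}\big\rangle_t\le\sum_{s\le t^{-1/2}}s\int_\R\min\Big\{1,\frac t{Ls^2u^2}\Big\}\,du\le4L^{-\frac12}.
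\end{equation}

On the line $t=y$ we have $\sum_{\cF}|c(p,s)|\,\Re\kappa(w-p/s)\ll W$ by \eqref{eq:kappa}. So on this line $\Re(H_\pm)\ll W$, and the real part of the sum over $\cF$ in \eqref{eq:FK} is $-\Im(H_+)+\Im(H_-)+O(W)$. Combining this with \eqref{eq:tail} and \eqref{eq:W}, we find that
\begin{equation}\label{eq:reduction}
\big\langle e^{i\Re(F)}\big\rangle_y=e^{-\frac i4\Re(\xi_M)}\big\langle I_+\overline{I_-}\big\rangle_y+O(L^{-\frac12}).
\end{equation}

\subsection{Bounding the correlation}

\begin{lemma}\label{le:corr}
We have
\[
\big\langle I_+\overline{I_-}\big\rangle_y=\exp\Bigg({-\frac12}\sum_{p/s\in\cF}|\Im c(p,s)|\Bigg)+O(L^{-\frac14}\log L).
\]
\end{lemma}

\begin{proof}
Each $I_\pm$ is a bounded power series in $q$, with constant term $b_\pm:=\exp(-\frac12\sum_\cF\gamma_\pm(p,s))$. The claimed main term is $b_+b_-$. Comparing Fourier coefficients gives the Littlewood--Paley identity
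\begin{equation}\label{eq:LP}
\big\langle I_+\overline{I_-}\big\rangle_y-b_+b_-=4\int_y^\infty(t-y)\big\langle I'_+\overline{I'_-}\big\rangle_t\,dt .
\end{equation}

For $S>0$, let $H_\pm^{>S}$ be the part of $H_\pm$ with $s>S$. We first bound its coefficient of $q^n$ for $n\ge1$. With $\mu$ the M\"obius function, a single denominator $s$ contributes
\[
\sum_{\substack{0\le p<sM\\(p,s)=1}}\gamma_\pm(p,s)\,e\Big({-\frac{np}{sM}}\Big)
=\sum_{d\mid s}\mu\Big(\frac sd\Big)\sum_{0\le j<dM}\gamma_\pm\Big(\frac{js}d,s\Big)e\Big({-\frac{nj}{dM}}\Big).
\]
The shift $j\mapsto j+M$ shows that the inner sum vanishes unless $d\mid n$. It is always $O(d/(Ls^2))$. Writing $\sigma_0(n)$ for the number of divisors of $n$, we conclude that
\begin{equation}\label{eq:coeff}
[q^n]H_\pm^{>S}\ll\frac1L\sum_{d\mid n}d\sum_{s>S,\ d\mid s}\frac1{s^2}\ll\frac{\sigma_0(n)}{LS}.
\end{equation}
Taking $S=\frac12$ gives $|I_\pm'|\le|H_\pm'|\ll L^{-1}e^{-2\pi t/M}$ for $t\ge1$. So the range $t\ge1$ contributes $O(L^{-2})$ to \eqref{eq:LP}.

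Now fix $t\in[y,1]$ and take $S:=L^2t^{-1/2}$. Recall the classical bound $\sum_{n\le u}\sigma_0(n)^2\ll u\log^3(2u)$ for $u\ge1$. With \eqref{eq:coeff} and Parseval's identity, it gives
\begin{equation}\label{eq:H-tail}
\big\langle|t(H_\pm^{>S})'|^2\big\rangle_t\ll\frac{t^2}{L^2S^2}\sum_{n\ge1}n^2\sigma_0(n)^2e^{-4\pi nt/M}\ll\frac{L}{S^2t}=L^{-3}.
\end{equation}
For the other denominators we use \eqref{eq:kappa}. For any fraction $p/s$ with $s\le K$, put
\[
\rho_\pm(p/s):=\frac M{2\pi}\frac{t\,\gamma_\pm(p,s)}{|w-p/s|^2}\ll\frac1L\cdot\frac t{|sw-p|^2}.
\]
Then
\begin{equation}\label{eq:H-head}
\Re(H_\pm)=\sum_{p/s:\ s\le K}\rho_\pm(p/s),\qquad
t\big|(H_\pm-H_\pm^{>S})'\big|\le\sum_{p/s:\ s\le\min\{S,K\}}\rho_\pm(p/s).
\end{equation}

If $w$ lies in a Ford disc $\cD_{p/s}$, then $s<t^{-1/2}\le K$, and we set $A_\pm(w):=\rho_\pm(p/s)$. Otherwise we set $A_\pm(w):=0$. Since $\gamma_+\gamma_-=0$, we have
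\[
A_+A_-=0,\qquad A_\pm\ll W,\qquad A_\pm|I_\pm|\le A_\pm e^{-A_\pm}\le\min\{1,A_\pm\}.
\]
By Lemma \ref{le:primitive}, the terms of the last sum in \eqref{eq:H-head} other than $A_\pm$ add up to $O(L^{-1}\log L)$. In view of \eqref{eq:H-tail}, it follows that
\[
t|I'_\pm|\le\min\{1,A_\pm\}+B_\pm,\qquad\text{where }B_\pm\ge0\text{ and }\langle B_\pm^2\rangle_t^{\frac12}\ll\frac{\log L}{L}.
\]
Also, $\langle\min\{1,A_\pm\}^2\rangle_t^{1/2}\ll L^{-1/4}$ by \eqref{eq:W}. When the two bounds for $t|I'_\pm|$ are multiplied, the product of the minima vanishes. The Cauchy--Schwarz inequality therefore gives
\[
t^2\big\langle|I'_+I'_-|\big\rangle_t\ll L^{-\frac54}\log L .
\]
Since $\int_y^1dt/t\ll L$, the range $y\le t\le1$ contributes $O(L^{-1/4}\log L)$ to \eqref{eq:LP}.
\end{proof}

\subsection{Proof of Theorem \ref{th:Cauchy}}

We have $c(p,s)=\Psi(p)/(LMs^2)+O(1/(LsK))$, and these error terms sum to $O(1/L)$ over $\cF$.

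Let $d\mid s$. The number of multiples of $d$ in $[0,sM)$ that are congruent to $r$ modulo $M$ is $s(d,M)/d$ if $(d,M)\mid r$, and $0$ otherwise. M\"obius inversion and an Euler product then give
\[
\frac1M\sum_{\substack{p/s\in\cF\\p\equiv r\bmod M}}\frac1{s^2}
=\frac1M\sum_{\substack{d\le K\\(d,M)\mid r}}\frac{\mu(d)(d,M)}{d^2}\sum_{j\le K/d}\frac1j
=\frac6{\pi^2}\omega_r\log K+O(1).
\]
As $\log K=L/2+O(1)$, we obtain
\[
\frac12\sum_{p/s\in\cF}|\Im c(p,s)|=\frac3{2\pi^2}\sum_{r=1}^M\omega_r|\Im\Psi(r)|+O\Big(\frac1L\Big).
\]
Together with \eqref{eq:reduction} and Lemma \ref{le:corr}, this proves \eqref{eq:goal} and hence \eqref{eq:Cauchy}.

It remains to pass to $E_{a,M}$. The arcs with $k\le NL^{-1/4}$ cover a proportion at most $2L^{-1/4}$ of the circle. Outside them, every admissible triple has $|\Main_{a,M}|\ll X/k^2\ll L^{1/2}$. So $\Main_{a,M}/L\to0$ in probability, and \eqref{eq:Cauchy} also holds for $E_{a,M}$. The last assertion follows because, for real $u_r$, the sum $\sum_ru_rZ_r$ has the law of $(\sum_r|u_r|)Z$.

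\subsection{Proof of Corollary \ref{cor:G}}

Since $1/(-q^3;q^4)_\infty=(q^3;q^4)_\infty/(q^6;q^8)_\infty$,
\[
\log G=\Phi_{1,8}+\Phi_{5,8}-\Phi_{3,8}-\Phi_{7,8}+\Phi_{6,8}.
\]
Apply Theorem \ref{th:Cauchy} with $M=8$, and let $\Psi(r)$ be the corresponding combination of the values $\Li(e(ar/8))$. For odd $r$, the identity $\Li(z)+\Li(-z)=\frac12\Li(z^2)$ gives $\Psi(r)=\frac12\Li(i^r)+\frac12\Li(i^{-r})$, which is real. The values $\Psi(4)$ and $\Psi(8)$ are real as well. Finally,
\[
\Im\Psi(2)=-\Im\Psi(6)=4\Cl(\tfrac\pi2),\qquad\omega_2=\omega_6=\tfrac1{12}.
\]
The limiting scale is therefore $\frac3{2\pi^2}\cdot\frac{8}{12}\Cl(\frac\pi2)=\pi^{-2}\Cl(\frac\pi2)$.

\end{document}
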